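\documentclass[11pt, reqno]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbf{F}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Her}{\mathrm{Her}}
\newcommand{\gb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}

\numberwithin{equation}{section}

\begin{document}

\title[]{Largest Additive Codes of Alternating and Hermitian Forms
With A Given Minimum Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{alternating form, Hermitian form, rank distance, linearized
polynomial, Reed--Muller code}


\begin{abstract}
We study additive groups of $n\times n$
matrices in which every nonzero member has rank at least $d$. For
alternating matrices over $\F_q$ and even $d$, we prove that the
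largest such group has exactly $q^{n(n-d+1)/2}$ elements, as
conjectured by Cooperstein. For Hermitian matrices over $\F_{q^2}$, we
construct such a group with $q^{n(n-d+1)}$ elements for all $q$, $n$
and $d$, and compute its rank distribution. This attains the bound of
Schmidt in the case he left open, where $n$ and $d$ are both even. As a
consequence of the first result, the largest dimension of a binary
linear code of given minimum distance between the first and the second
order Reed--Muller codes is determined.
\end{abstract}
\maketitle

\section{Introduction}

Sets of forms whose pairwise differences have large rank lie behind
many good sequence families and error-correcting codes, among them the
Gold and Kasami sequences and the Kerdock codes \cite{DG,HL,MS}. An
additive group of $n\times n$ matrices over a finite field is called an
\emph{additive $d$-code} if each of its nonzero members has rank at
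least $d$. The basic question is how large such a code can be. Delsarte
\cite{D} answered it for unrestricted matrices, and Schmidt
\cite{S10,S15} for symmetric matrices. For the two other classical
types, alternating and Hermitian matrices, the answer has been
incomplete when $n$ is even.

An alternating matrix has even rank, so let $d$ be even. In 1975,
Delsarte and Goethals \cite{DG} proved that a set of alternating
matrices over $\F_q$ with rank distance at least $d$ has at most
$q^{n(n-d+1)/2}$ elements for odd $n$, and at most
$q^{(n-1)(n-d+2)/2}$ elements for even $n$. They attained the first
bound with additive codes, and the second one, for even $q$, with codes
that are in general not additive. Later, Cooperstein \cite{C}
conjectured that an $\F_q$-linear $d$-code $Y$ satisfies
\begin{equation}\label{coop}
|Y|\leq q^{n(n-d+1)/2}
\end{equation}
for even $n$ too. This is smaller than the Delsarte--Goethals bound by
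the factor $q^{d/2-1}$. To our knowledge, apart from the trivial case
$d=2$, the conjecture has been proved only for $d=4$ \cite{He}, for
$d=n-2$ \cite{C}, and for $d=n$, where it follows from the
Chevalley--Warning theorem applied to the Pfaffian and, for $q=2$, is a
case of Nyberg's bound on vectorial bent functions \cite{N}.

For Hermitian matrices over $\F_{q^2}$, Schmidt \cite{S18} proved that
an additive $d$-code has at most $q^{n(n-d+1)}$ elements. He gave codes
of this size when $n$ or $d$ is odd, and when $d=2$ or $d=n$. Further
codes with $d=2$ were found by Trombetti and Zullo \cite{TZ}. Whether
the bound can be attained for even $n$ and $d$ with $4\leq d\leq n-2$
was left open in \cite{S18}, and we know of no later solution.

In this paper, both problems are settled for every prime power $q$. We
prove (\ref{coop}) for all $n$ and $d$, and for all additive codes,
whether or not they are $\F_q$-linear. We also give a single
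construction that attains Schmidt's bound for all $n$ and $d$, and find
how often each rank occurs in it. With \cite{D,S10,S15}, the size of a
largest additive $d$-code is thus known for all four types of matrices.
The smallest parameters not covered by the results quoted above are
$(n,d)=(10,6)$ in the alternating case and $(n,d)=(6,4)$ in the
Hermitian case.

Our Hermitian construction has a parallel in the work of Hu, Zeng, Li
and Jiang \cite{HZLJ} on
the cross correlation of period-different $m$-sequences. There the
radical of a form on $\F_{2^{2n}}$ is the root space of a linearized
polynomial whose coefficients lie in the subfield $\F_{2^n}$. The map
$x\mapsto x^{2^n}$ therefore acts on the roots, which restricts their
number and yields a congruence for it, and power moments then give the
distribution, a step we follow. Our coefficients lie in $\F_{q^n}$, and
the roots are taken in a space of size $q^{2n}$, on which
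$x\mapsto x^{q^n}$ has no invariant line. Every root space then has
even dimension, and this gives the Hermitian codes. The halving of the
dimension is a case of Sheekey's rank bound for quotients of skew
polynomial rings \cite{Sh}; what we add is an invariant Hermitian form.
The bound (\ref{coop}) rests on a congruence:
we apply the method of Chevalley and Warning
\cite{W} to one well-chosen row of the matrix at a time.

Section 2 fixes the notation and collects known facts. Section 3
constructs the codes and bounds the ranks of their members. Section 4
counts alternating matrices of small rank modulo the characteristic,
and obtains the two maximum sizes. The rank distribution of the
Hermitian codes is found in Section 5.

\section{Preliminaries on Additive Codes and Hermitian Forms}

The following notation is used throughout.

\begin{itemize}
\item $q=p^e$ with $p$ prime, $\overline{\F}_q$ is an algebraic closure
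of $\F_q$, and $\tr$ is the trace function from $\F_{q^n}$ to $\F_q$.

\item $\bar u=u^q$ for $u\in\F_{q^2}$.

\item $\Alt(n,q)$ is the set of $n\times n$ matrices $A$ over $\F_q$
with zero diagonal and $A^T=-A$.

\item $\Her(n,q)$ is the set of $n\times n$ matrices $A$ over
$\F_{q^2}$ with $A^T=\bar A$. It has $q^{n^2}$ elements.
\end{itemize}

After a choice of basis, these matrices are the alternating forms on an
$n$-dimensional space over $\F_q$ and the Hermitian forms on an
$n$-dimensional space over $\F_{q^2}$, respectively. Our Hermitian
forms are linear in the first argument. The rank of a form is $n$ minus
the dimension of its radical.

Since $x\mapsto x^q$ is a bijection of $\overline{\F}_q$, the power
$x^{q^i}$ makes sense for every integer $i$. The substitution
$y=x^{q^u}$ gives the first lemma.

\begin{lemma}\label{roots}
Let $u\leq v$ be integers, and let $c_u,\dots,c_v\in\overline{\F}_q$ be
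not all zero. Then $\sum_{i=u}^{v}c_ix^{q^i}=0$ has at most $q^{v-u}$
solutions in $\overline{\F}_q$.
\end{lemma}

The next lemma is the step on which the Chevalley--Warning theorem is
based.

\begin{lemma}[\cite{W}]\label{cw}
Let $U$ be a $u$-dimensional subspace of $\F_p^N$, and let $g$ be a
polynomial over $\F_p$ in $N$ variables of degree less than $u(p-1)$.
Then $\sum_{x\in U}g(x)=0$.
\end{lemma}

Indeed, after $U$ is parametrized linearly by $\F_p^u$, each monomial
has some exponent $k$ with $0\leq k<p-1$, and $\sum_{t\in\F_p}t^k=0$
for such $k$.

\begin{lemma}[Theorem 1 of \cite{S18}]\label{schmidt}
Let $1\leq d\leq n$. An additive $d$-code in $\Her(n,q)$ has at most
$q^{n(n-d+1)}$ elements.
\end{lemma}

The remaining facts are needed only in Section 5. Put $b=-q$ and
$$\gb{k}{j}=\prod_{i=0}^{j-1}\frac{b^{k-i}-1}{b^{i+1}-1}
\qquad (k,j\geq 0).$$
For fixed $j$, this is a polynomial of degree $j$ in $b^k$, and it
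vanishes for $k<j$. These Gaussian binomial coefficients satisfy the
standard identities
\begin{equation}\label{gauss1}
\gb{n}{r}\gb{n-r}{j}=\gb{n}{j}\gb{n-j}{r},\qquad
\sum_{r=0}^{N}\gb{N}{r}\prod_{i=0}^{r-1}(X-b^i)=X^N,
\end{equation}
and, for $i\leq k$,
\begin{equation}\label{gauss2}
\sum_{j=i}^{k}(-1)^{j-i}b^{\binom{j-i}{2}}\gb{j}{i}\gb{k}{j}
=\left\{\begin{array}{ll}1,&\text{if } i=k,\\0,&\text{otherwise.}
\end{array}\right.
\end{equation}

\begin{lemma}[\cite{CH}]\label{herm}
Let $V$ be an $n$-dimensional space over $\F_{q^2}$, and let $\psi$ be
a nontrivial additive character of $\F_q$.

(1) A Hermitian form $H$ on $V$ of rank $n-k$ satisfies
$\sum_{x\in V}\psi(H(x,x))=b^{n+k}$.

(2) The number of Hermitian forms on $V$ of rank $r$ is
$\gb{n}{r}\prod_{i=0}^{r-1}(-b^n-b^i)$.
\end{lemma}

\section{Ranks of the Forms $B_a(x,y)$ and $H_a(x,y)$}

In this section, we obtain codes of the required sizes by counting
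roots of linearized polynomials. The alternating codes are known
\cite{DG,C,GQ}, and their short construction is recalled for
completeness.

Let $d$ be even with $2\leq d\leq n$. Let $a=(a_i)$ be a tuple of
elements of $\F_{q^n}$ indexed by the integers $i$ with
$d/2\leq i\leq n/2$. If $n$ is even, we require that $a_{n/2}$ has
trace zero over $\F_{q^{n/2}}$. For either parity of $n$, these tuples
form an $\F_q$-space with $q^{n(n-d+1)/2}$ elements. For
$x,y\in\F_{q^n}$, define
$$B_a(x,y)=\tr\big(a_{n/2}x^{q^{n/2}}y\big)+
\sum_{d/2\leq i<n/2}\tr\big(a_i(x^{q^i}y-xy^{q^i})\big),$$
where the first term is omitted for odd $n$.

\begin{proposition}\label{altcode}
The form $B_a$ is alternating, and its rank is at least $d$ if
$a\neq 0$.
\end{proposition}

\begin{proof}
For even $n$ we have $x^{q^{n/2}+1}\in\F_{q^{n/2}}$, so the condition
on $a_{n/2}$ makes the first term vanish when $x=y$. The other terms
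clearly vanish too. Further, $B_a(x,y)=\tr(yf_a(x))$ with
$$f_a(x)=a_{n/2}x^{q^{n/2}}+\sum_{d/2\leq i<n/2}
\big(a_ix^{q^i}-(a_ix)^{q^{n-i}}\big).$$
The powers $x^{q^i}$ that occur here are distinct and have
$d/2\leq i\leq n-d/2$. By Lemma \ref{roots}, for $a\neq0$ the radical
has at most $q^{n-d}$ elements.
\end{proof}

We turn to Hermitian forms, where $n\geq1$ is arbitrary. Fix
$z\in\F_{q^2}$ of multiplicative order $q+1$. Then $z\notin\F_q$ and
$\bar z=z^{-1}$, so the minimal polynomial of $z$ over $\F_q$ is
$T^2-cT+1$ with $c=z+\bar z$. Let
\begin{equation}\label{V}
V=\{x\in\overline{\F}_q\,:\,x^{q^{2n}}-cx^{q^n}+x=0\}.
\end{equation}
The polynomial in (\ref{V}) is separable and $\F_{q^n}$-linear, so $V$
is a two-dimensional space over $\F_{q^n}$. Since $c\in\F_q$, the map
$\sigma:x\mapsto x^q$ permutes $V$. Write $\pi=\sigma^n$. On $V$ we
have
\begin{equation}\label{pi}
\pi^2-c\pi+1=0,\qquad\text{that is,}\qquad \pi^{-1}=c-\pi .
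\end{equation}
Hence the rule
$$(u+vz)*x=ux+v\,\pi x\qquad(u,v\in\F_q,\ x\in V)$$
makes $V$ an $n$-dimensional vector space over $\F_{q^2}$. Note that
$*$ is not the multiplication of the field $\overline{\F}_q$. From now
on, $\F_{q^2}$-linearity on $V$ always refers to $*$, while an element
of $\F_{q^n}$ acts on $V$ by field multiplication. Both $\sigma$ and
the elements of $\F_{q^n}$ commute with $\pi$, so they are
$\F_{q^2}$-linear operators.

\begin{proposition}\label{even}
Let $k\geq0$, and let $L=\sum_{i=-k}^{k}c_i\sigma^i$ with
$c_i\in\F_{q^n}$ not all zero. Then the kernel of $L$ on $V$ has
dimension at most $k$ over $\F_{q^2}$.
\end{proposition}

\begin{proof}
As the coefficients lie in $\F_{q^n}$, the kernel is stable under
$\pi$, and so it is an $\F_{q^2}$-subspace. By Lemma \ref{roots}, it
has at most $q^{2k}$ elements.
\end{proof}

\begin{proposition}\label{form}
There is a nondegenerate Hermitian form $h$ on $V$ such that
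$$h(\sigma x,\sigma y)=h(x,y)\quad\text{and}\quad h(ux,y)=h(x,uy)$$
for all $x,y\in V$ and $u\in\F_{q^n}$.
\end{proposition}

\begin{proof}
Consider the Moore determinant $D(x,y)=x\cdot\pi y-\pi x\cdot y$. It is
$\F_{q^n}$-bilinear and alternating, and
$D(\sigma x,\sigma y)=D(x,y)^q$. By Equality (\ref{pi}), for
$x,y\in V$ we have
$$D(x,y)^{q^n}=D(\pi x,\pi y)
=\pi x\cdot(c\,\pi y-y)-(c\,\pi x-x)\cdot\pi y=D(x,y).$$
Thus $D$ takes its values in $\F_{q^n}$. If $x\neq0$, then $D(x,y)=0$
only when $y/x\in\F_{q^n}$, so $y\mapsto D(x,y)$ maps $V$ onto
$\F_{q^n}$. It follows that
$$\omega(x,y)=\tr(D(x,y))$$
is a nondegenerate alternating $\F_q$-bilinear form on $V$, with
$\omega(\sigma x,\sigma y)=\omega(x,y)$ and $\omega(ux,y)=\omega(x,uy)$
for $u\in\F_{q^n}$. In particular,
\begin{equation}\label{adj}
\omega(\pi x,y)=\omega(x,\pi^{-1}y)=c\,\omega(x,y)-\omega(x,\pi y).
\end{equation}

Now define the $\F_q$-bilinear map $h:V\times V\to\F_{q^2}$ by
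$$h(x,y)=\omega(x,\pi y)-z\,\omega(x,y).$$
By Equality (\ref{adj}) and $1-cz=-z^2$,
$$\begin{array}{rcl}
h(\pi x,y)&=&\omega(x,y)-z\big(c\,\omega(x,y)-\omega(x,\pi y)\big)\\
&=&z\,\omega(x,\pi y)-z^2\omega(x,y)\ =\ z\,h(x,y),
\end{array}$$
so $h$ is $\F_{q^2}$-linear in its first argument. Similarly, by
$c-z=\bar z$,
$$\begin{array}{rcl}
h(y,x)&=&-\omega(\pi x,y)+z\,\omega(x,y)\\
&=&\omega(x,\pi y)-\bar z\,\omega(x,y)\ =\ \overline{h(x,y)}.
\end{array}$$
Hence $h$ is Hermitian. Since $1$ and $z$ are independent over $\F_q$,
$h(x,y)=0$ implies $\omega(x,y)=0$, and so $h$ is nondegenerate. The
two stated properties are inherited from $\omega$, because $\sigma$ and
$u$ commute with $\pi$.
\end{proof}

By Proposition \ref{form}, the adjoint of the operator $u\sigma^i$ with
respect to $h$ is $\sigma^{-i}u$, for $u\in\F_{q^n}$. Let
$1\leq d\leq n$ and $s=n-d$. For
$a=(a_0,\dots,a_s)\in\F_{q^n}^{s+1}$, the operator
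\begin{equation}\label{La}
L_a=a_0+\sum_{i=1}^{s}(a_i\sigma^i+\sigma^{-i}a_i)
\end{equation}
is therefore self-adjoint. Put $H_a(x,y)=h(L_ax,y)$.

\begin{proposition}\label{hercode}
The form $H_a$ is Hermitian, and its rank is at least $d$ if $a\neq0$.
\end{proposition}

\begin{proof}
The form is Hermitian because $L_a$ is self-adjoint, and its radical is
the kernel of $L_a$ because $h$ is nondegenerate. We have
$\sigma^{-i}a_i=a_i^{q^{-i}}\sigma^{-i}$, and the coefficient of
$\sigma^i$ in $L_a$ is $a_i$ for $0\leq i\leq s$. So for $a\neq0$,
Proposition \ref{even} shows that the radical has dimension at most
$s=n-d$.
\end{proof}

\section{Enumeration of Forms of Small Rank and the Size of a Largest
Code}

To prove (\ref{coop}), we show that a larger additive group always
contains a number of matrices of rank less than $d$ that is divisible
by $p$. We first recall how the rank changes when a row and a column
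are added.

\begin{lemma}\label{border}
Let $A'\in\Alt(n-1,q)$ have rank $\rho$, let $v\in\F_q^{n-1}$, and put
$$A=\begin{pmatrix}A'&v\\-v^T&0\end{pmatrix}.$$
Then $A$ has rank $\rho$ if $v$ is in the column space of $A'$, and
rank $\rho+2$ otherwise.
\end{lemma}

\begin{proof}
Clearly $\rho\leq\rank A\leq\rho+2$. If $v=A'w$, then $w^TA'=-v^T$ and
$w^TA'w=0$. Hence $A=P^TA'P$ for $P=(I\,|\,w)$, and $\rank A=\rho$.
Otherwise $(A'\,|\,v)$ has rank $\rho+1$, and $\rank A=\rho+2$ because
$\rho$ and $\rank A$ are even.
\end{proof}

Fix a basis of $\F_q$ over $\F_p$. A matrix $A\in\Alt(n,q)$ is then
given by $e\binom n2$ coordinates in $\F_p$, namely $e$ coordinates for
each entry $A_{ij}$ with $i<j$. By a polynomial on $\Alt(n,q)$ we mean
a polynomial over $\F_p$ in these coordinates.

\begin{proposition}\label{key}
Let $r$ be even with $0<r<n$, and let $g$ be a polynomial on
$\Alt(n,q)$ of degree less than $\frac12nre(p-1)$. Then
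$$\sum_{A\in\Alt(n,q),\ \rank A\leq r}g(A)=0\quad\text{in }\F_p .$$
\end{proposition}

\begin{proof}
By linearity we may assume that $g$ is a monomial. For
$1\leq i\leq n$, let $D_i$ be the degree of $g$ in the coordinates of
those entries that lie in row $i$ or column $i$. A coordinate of the
entry $A_{ij}$ is counted in $D_i$ and in $D_j$, and in no other
$D_k$. Thus
$$D_1+\cdots+D_n=2\deg g<nre(p-1),$$
and there is an index $i$ with
\begin{equation}\label{row}
D_i<re(p-1).
\end{equation}

Fix this $i$. Let $A'$ be obtained from $A$ by deleting row $i$ and
column $i$, and let $v\in\F_q^{n-1}$ be column $i$ of $A$ without its
diagonal entry. Then $A\mapsto(A',v)$ is a bijection from $\Alt(n,q)$
to $\Alt(n-1,q)\times\F_q^{n-1}$. For fixed $A'$, the value $g(A)$ is a
polynomial of degree at most $D_i$ in the $\F_p$-coordinates of $v$.
Let $U(A')$ be the set of all $v$ for which $\rank A\leq r$. A
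simultaneous permutation of rows and columns preserves the rank, so
Lemma \ref{border} applies. As $r$ and $\rank A'$ are even, there are
three cases.

(1) If $\rank A'>r$, then $U(A')$ is empty.

(2) If $\rank A'=r$, then $U(A')$ is the column space of $A'$, which
has dimension $re$ over $\F_p$.

(3) If $\rank A'\leq r-2$, then $U(A')=\F_q^{n-1}$, which has dimension
$(n-1)e\geq re$ over $\F_p$.

By (\ref{row}) and Lemma \ref{cw}, the sum of $g(A)$ over $v\in U(A')$
is zero in each case. Summing over $A'$ proves the proposition.
\end{proof}

\begin{proposition}\label{count}
Let $d$ be even with $2\leq d\leq n$, and let $Y$ be an additive
subgroup of $\Alt(n,q)$ with $|Y|>q^{n(n-d+1)/2}$. Then in every coset
of $Y$, the number of matrices of rank less than $d$ is divisible by
$p$.
\end{proposition}

\begin{proof}
The group $Y$ is an $\F_p$-subspace, so it is the common kernel of $k$
independent $\F_p$-linear forms $\ell_1,\dots,\ell_k$, where
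$$k=e\binom n2-\log_p|Y|<e\binom n2-\frac{en(n-d+1)}2=\frac{en(d-2)}2.$$
In particular $d>2$. For $A_0\in\Alt(n,q)$, the polynomial
$$g(A)=\prod_{j=1}^{k}\big(1-\ell_j(A-A_0)^{p-1}\big)$$
equals $1$ on $A_0+Y$ and $0$ elsewhere. Its degree is at most
$k(p-1)<\frac12n(d-2)e(p-1)$. Now apply Proposition \ref{key} with
$r=d-2$.
\end{proof}

\begin{theorem}\label{thm1}
Let $q$ be any prime power, and let $d$ be even with $2\leq d\leq n$.
A largest additive $d$-code in $\Alt(n,q)$ has exactly
$q^{n(n-d+1)/2}$ elements.
\end{theorem}

\begin{proof}
In an additive $d$-code, the zero matrix is the only matrix of rank
less than $d$. Since $1$ is not divisible by $p$, Proposition
\ref{count} gives the upper bound. By Proposition \ref{altcode}, the
linear map $a\mapsto B_a$ is injective, and its image is a $d$-code of
the stated size.
\end{proof}

\begin{theorem}\label{thm2}
Let $q$ be any prime power, and let $1\leq d\leq n$. A largest additive
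$d$-code in $\Her(n,q)$ has exactly $q^{n(n-d+1)}$ elements. The forms
$H_a$ with $a\in\F_{q^n}^{n-d+1}$ are an $\F_q$-linear $d$-code of this
size.
\end{theorem}

\begin{proof}
The map $a\mapsto H_a$ is $\F_q$-linear. By Proposition \ref{hercode},
it is injective and its image is a $d$-code. The upper bound is Lemma
\ref{schmidt}.
\end{proof}

Let $\mathrm{RM}(k,n)$ be the binary Reed--Muller code of order $k$ and
length $2^n$.

\begin{corollary}\label{rm}
Let $d$ be even with $2\leq d\leq n$. Among the binary linear codes $C$
with $\mathrm{RM}(1,n)\subseteq C\subseteq\mathrm{RM}(2,n)$ and minimum
distance at least $2^{n-1}-2^{n-1-d/2}$, the largest dimension is
$$n+1+\frac{n(n-d+1)}{2}.$$
\end{corollary}

\begin{proof}
Sending a Boolean function of degree at most two to its symplectic form
identifies $\mathrm{RM}(2,n)/\mathrm{RM}(1,n)$ with $\Alt(n,2)$. A
coset whose form has rank $\rho>0$ has minimum weight
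$2^{n-1}-2^{n-1-\rho/2}$ \cite[Chapter 15]{MS}, and $\mathrm{RM}(1,n)$
has minimum distance $2^{n-1}$. So the codes $C$ in question are the
preimages of the additive $d$-codes in $\Alt(n,2)$, and Theorem
\ref{thm1} applies.
\end{proof}

\begin{remark}
For odd $n$, Theorem \ref{thm1} is the additive case of the result of
Delsarte and Goethals. For even $n$ it proves Cooperstein's conjecture.
For instance, an additive $6$-code in $\Alt(10,q)$ has at most $q^{25}$
elements, whereas the bound in \cite{DG} is $q^{27}$.
\end{remark}

\begin{remark}
Additivity cannot be dropped from Theorem \ref{thm1}. For even $n$ and
even $q$, the sets constructed in \cite{DG} are larger by the factor
$q^{d/2-1}$. By Corollary \ref{rm}, each binary Delsarte--Goethals code
of minimum distance $2^{n-1}-2^{n-1-d/2}$ has exactly $2^{d/2-1}$ times
as many words as the best linear code with this distance between
$\mathrm{RM}(1,n)$ and $\mathrm{RM}(2,n)$.
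\end{remark}

\section{Distribution of the Ranks of $H_a(x,y)$}

We keep the notation of Section 3, with $1\leq d\leq n$ and $s=n-d$.
Let $\mathcal S$ be the $\F_q$-space of self-adjoint operators on $V$.
It is identified with the space of Hermitian forms on $V$ by sending
$L$ to $h(Lx,y)$. Let $Y\subseteq\mathcal S$ consist of the operators
$L_a$ in Equality (\ref{La}).

Write $\Tr$ for the trace of an $\F_{q^2}$-linear operator on $V$, and
put $\langle L,M\rangle=\Tr(LM)$ for $L,M\in\mathcal S$. The adjoint of
$LM$ is $ML$, so $\langle L,M\rangle\in\F_q$. For $x\in V$, the
operator $R_x:y\mapsto h(y,x)*x$ is self-adjoint, has rank at most one,
and satisfies
\begin{equation}\label{Rx}
\langle L,R_x\rangle=h(Lx,x).
\end{equation}
A Hermitian form that vanishes at every pair $(x,x)$ is zero, so the
pairing is nondegenerate. Let $Y^\perp$ be the orthogonal complement of
$Y$ in $\mathcal S$.

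\begin{proposition}\label{dual}
Every nonzero element of $Y^\perp$ has rank at least $s+1$.
\end{proposition}

\begin{proof}
We first show that
\begin{equation}\label{trace}
\Tr(u\sigma^k)=0\qquad\text{for } u\in\F_{q^n}\text{ and }0<|k|<n.
\end{equation}
Choose $\beta\in\F_{q^n}$ with $\beta^{q^k}\neq\beta$, and put
$w=u/(\beta^{q^k}-\beta)$. Then
$u\sigma^k=(w\sigma^k)\beta-\beta(w\sigma^k)$ is a commutator of
$\F_{q^2}$-linear operators, which proves (\ref{trace}).

For $g=(g_1,\dots,g_{d-1})\in\F_{q^n}^{d-1}$, let
$$N_g=\sum_{j=1}^{d-1}(g_j\sigma^j-\sigma^{-j}g_j),\qquad
M_g=(z-\bar z)^{-1}*N_g .$$
The adjoint of $N_g$ is $-N_g$, and the conjugate of $z-\bar z$ is
$-(z-\bar z)$. Hence $M_g\in\mathcal S$. By Proposition \ref{even}, for
$g\neq0$ the rank of $M_g$ is at least $n-(d-1)=s+1$. In particular,
there are $q^{n(d-1)}$ distinct operators $M_g$.

The product $L_aN_g$ is a sum of terms $u\sigma^k$ with
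$|k|\leq s+d-1=n-1$. By (\ref{trace}), only the terms with $k=0$
contribute to its trace. Therefore
$$\Tr(L_aN_g)=\sum_{i=1}^{\min(s,d-1)}
\big(\Tr(\sigma^{-i}a_ig_i\sigma^i)-\Tr(a_ig_i)\big)=0,$$
and $M_g\in Y^\perp$. Since $|Y^\perp|=q^{n^2}/q^{n(s+1)}=q^{n(d-1)}$,
the operators $M_g$ make up all of $Y^\perp$.
\end{proof}

Schmidt \cite{S18} showed that a lower bound of this kind for the dual
code fixes the rank distribution of a $d$-code. We give the computation
in terms of power moments.

\begin{theorem}\label{thm3}
For $0\leq i\leq s$, the number of nonzero $a\in\F_{q^n}^{s+1}$ for
which $H_a$ has rank $n-i$ is
$$K_i=\sum_{j=i}^{s}(-1)^{j-i}b^{\binom{j-i}{2}}\gb{j}{i}\gb{n}{j}
\Big((-1)^{(n+1)j}q^{n(s+1-j)}-1\Big),$$
where $b=-q$. No other rank occurs for $a\neq0$.
\end{theorem}

\begin{proof}
The last statement is Proposition \ref{hercode}. Let $\kappa(L)$ be the
dimension of the kernel of $L\in\mathcal S$, and let $0\leq t\leq s$.
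By Lemma \ref{herm}(1) and Equality (\ref{Rx}),
$$\begin{array}{rcl}
\displaystyle\frac1{|Y|}\sum_{L\in Y}b^{t(n+\kappa(L))}
&=&\displaystyle\frac1{|Y|}\sum_{x_1,\dots,x_t\in V}\ \sum_{L\in Y}
\psi\big(\langle L,R_{x_1}+\cdots+R_{x_t}\rangle\big)\\[5mm]
&=&\big|\{(x_1,\dots,x_t)\in V^t\,:\,
R_{x_1}+\cdots+R_{x_t}\in Y^\perp\}\big|.
\end{array}$$
The operator $R_{x_1}+\cdots+R_{x_t}$ has rank at most $s$. By
Proposition \ref{dual}, it lies in $Y^\perp$ only if it is zero. So the
result is unchanged when $Y$ is replaced by $\mathcal S$. Consequently,
any polynomial of degree at most $s$ in $b^{\kappa(L)}$ has the same
mean on $Y$ as on $\mathcal S$.

Put $\gamma=-b^n$, so that $\gamma^n=q^{n^2}=|\mathcal S|$. By Lemma
\ref{herm}(2) and (\ref{gauss1}), for $0\leq j\leq s$ we have
$$\sum_{L\in\mathcal S}\gb{\kappa(L)}{j}
=\sum_{r=0}^{n-j}\gb{n}{r}\gb{n-r}{j}\prod_{i=0}^{r-1}(\gamma-b^i)
=\gb{n}{j}\gamma^{n-j}.$$
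Hence $\gb{\kappa(L)}{j}$ has mean $\gb{n}{j}\gamma^{-j}$ on $Y$.
Removing the contribution of $L=0$ gives
$$\sum_{k=j}^{s}K_k\gb{k}{j}=\gb{n}{j}\big(|Y|\gamma^{-j}-1\big),
\qquad 0\leq j\leq s.$$
Here $|Y|\gamma^{-j}=(-1)^{(n+1)j}q^{n(s+1-j)}$. Solving this
triangular system with (\ref{gauss2}) yields the formula.
\end{proof}

\begin{remark}
Take $q=2$, $n=6$ and $d=4$, the smallest case left open in \cite{S18}.
The code has $2^{18}$ elements, and the rank of $H_a$ is
$$\left\{\begin{array}{ll}
0,&\text{once,}\\
4,&14553\text{ times,}\\
5,&100590\text{ times,}\\
6,&147000\text{ times.}
\end{array}\right.$$
\end{remark}

\section{Conclusion}

For every prime power $q$, a largest additive $d$-code has
$q^{n(n-d+1)/2}$ elements in $\Alt(n,q)$, where $d$ is even, and
$q^{n(n-d+1)}$ elements in $\Her(n,q)$. The first statement proves
Cooperstein's conjecture, and the second shows that Schmidt's bound is
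always attained. Codes that are not additive are outside the scope of
our arguments. In particular, we do not decide whether the
Delsarte--Goethals bound is attained for even $n$ and odd $q$, nor how
large a set of Hermitian matrices with even rank distance can be.

\end{document}
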